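\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand\cO{{\mathcal O}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bB{{\mathbf B}}
\newcommand\oP{\overline{P}}
\newcommand\oY{\overline{Y}}
\newcommand\okappa{\overline{\kappa}}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

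\newcommand\defn[1]{{\bf #1}}

\title{Restriction of non-lc ideals and logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We prove that the maximal non-lc ideal satisfies
  $\cJ'(X,S+B)\cdot\cO_S=\cJ'(S,B_S)$ for every normal divisor $S$ on a
  normal variety $X$. This answers a question of Fujino, Schwede and
  Takagi. We also prove a version for log canonical centers of any
  codimension.

  Both results follow from an extension theorem which removes the
  poles of a section without changing its restriction. As further
  applications, the logarithmic plurigenera are lower semicontinuous in
  every flat family of affine varieties, and valuatively log canonical
  singularities satisfy inversion of adjunction along a normal Cartier
  divisor.
\end{abstract}
\maketitle
\tableofcontents

Let $X$ be a normal variety and $\Delta$ an effective $\bR$-divisor such
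that $K_X+\Delta$ is $\bR$-Cartier. The locus where $(X,\Delta)$ is not
log canonical carries several natural scheme structures. One of them is
given by the \emph{maximal non-lc ideal} $\cJ'(X,\Delta)$ of Fujino,
Schwede and Takagi \cite{FST}. For smooth $X$ this is the multiplier
ideal of $(1-\epsilon)\Delta$ with $0<\epsilon\ll1$.

In \cite[\S1]{FST} one finds four properties which a non-lc ideal ought
to have. It should detect log canonicity, and it should satisfy a
vanishing theorem, a Bertini theorem and a restriction theorem. The first
three are established there for $\cJ'$, and the fourth is left open.
Our first result supplies it.

\begin{theorem}\label{thm:restriction}
  Let $X$ be a normal variety, $S\subset X$ a normal prime divisor, and
  $B$ an effective $\bR$-divisor not containing $S$, such that $K_X+S+B$
  is $\bR$-Cartier. Let $B_S$ be the different. Then
  \begin{displaymath}
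    \cJ'(X,S+B)\cdot\cO_S=\cJ'(S,B_S).
  \end{displaymath}
\end{theorem}

Special cases, including that of smooth $X$ and $S$, are in
\cite[\S\S12--13]{FST}. Kov\'acs and Schwede \cite{KS} proved the
equality when $X$ is Gorenstein, $S$ is Cartier and $B=0$. For the smaller
ideal $\cJ_{NLC}$ the restriction theorem is due to Fujino
\cite{Fujino_NonLC}. In Theorem~\ref{thm:centers} we replace $S$ by any
log canonical center, normal or not. This refines, to an equality of
ideals, the inversion of adjunction of Kawakita \cite{Kawakita}, Hacon
\cite{Hacon} and Fujino--Hashizume \cite{FH}.

The ideal $\cJ'$ is the member $t=1$ of the family of ideals
\begin{displaymath}
  \cI_t(X,\Delta)=\{g\in\cO_X \mid
  \ord_Eg+tA(E)\ge0\text{ for all divisors $E$ over $X$}\},
\end{displaymath}
where $A(E)$ is the log discrepancy. A divisor $T$ over $X$ with $A(T)=0$
carries a divisor $\Delta_T$, defined by adjunction. Everything in this
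paper is deduced from the following statement.

\begin{theorem}\label{thm:main}
  Let $X$ be a normal variety, proper over an affine variety, and
  $\Delta$ an effective $\bR$-divisor with $K_X+\Delta$ $\bR$-Cartier. Let
  $t\ge1$ be a real number and $L$ a Cartier divisor such that
  $L-t(K_X+\Delta)$ is semiample. Let $T_1,\dots,T_r$ be divisors over
  $X$ with $A(T_i)=0$. Then for $s\in H^0(X,L)$ the following are
  equivalent:
  \begin{enumerate}
  \item $s|_{T_i}\in H^0\big(T_i,L\otimes\cI_t(T_i,\Delta_{T_i})\big)$ for
    all $i$;
  \item there is $s'\in H^0\big(X,L\otimes\cI_t(X,\Delta)\big)$ with
    $s'|_{T_i}=s|_{T_i}$ for all $i$.
  \end{enumerate}
\end{theorem}

The bound $t\ge1$ is sharp (Example~\ref{ex:sharp}). When $t=m$ is an
integer, the theorem says that a logarithmic pluricanonical form which
extends with poles of any order also extends with logarithmic poles:

\begin{theorem}\label{thm:forms}
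  Let $Y$ be a smooth variety, proper over an affine variety, let
  $\Sigma+T$ be a reduced simple normal crossing divisor, and let
  $m\ge1$. Let $\sigma$ be a section of $m(K_Y+T)$ over
  $Y\setminus\Sigma$ whose residues along the components of $T$ are
  logarithmic. Then some global section of $m(K_Y+\Sigma+T)$ has the same
  residues.
\end{theorem}

No positivity is required of $K_Y+\Sigma+T$. We apply this in two
situations where the initial section $\sigma$ is readily available. In the
first, $\oP_m$ denotes the logarithmic plurigenus, summed over the reduced
irreducible components.

\begin{theorem}\label{thm:affine}
  Let $U\to B$ be a flat affine morphism of schemes of finite type. Then
  for every $m\ge1$ the function $b\mapsto\oP_m(U_b)$ on the closed points
  of $B$ is lower semicontinuous.
\end{theorem}

This is the affine counterpart of the lower semicontinuity of plurigenera
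in projective families, due to Nakayama and Takayama
\cite{Nakayama,Takayama}. For the invariance of log plurigenera in log
smooth proper families see \cite{HMX,HuLiu}. Here no simultaneous
compactification is assumed, and $\oP_m$ can drop.

The second application concerns valuatively log canonical singularities,
which are defined without any $\bQ$-Cartier condition
(Definition~\ref{defn:vlc}).

\begin{theorem}\label{thm:vlc}
  Let $S$ be a normal prime Cartier divisor on a normal variety $X$, and
  $B$ an effective $\bQ$-divisor not containing $S$. If $(S,B|_S)$ is
  valuatively log canonical, then so is $(X,S+B)$ in a neighborhood of $S$.
\end{theorem}

Sato and Takagi \cite{ST} proved the analogous statement for valuatively
klt singularities, and obtained the conclusion of Theorem~\ref{thm:vlc}
when $(S,B|_S)$ is log canonical in the usual sense.

The proof of Theorem~\ref{thm:main} does not use the Minimal Model
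Program. It rests on Ambro's injectivity theorem and on two earlier ideas.
The diagram chase in Lemma~\ref{lem:separation} adapts to non-effective
divisors the argument by which Ambro showed that the non-lc locus of a log
Calabi--Yau variety meets every lc center \cite[\S6]{Ambro}. The device of
improving an extension repeatedly, each time using the previous extension
as a weight, comes from the $L^{2/m}$ extension theorem of Berndtsson and
P\u aun \cite[\S1.1]{BP}. In our setting it stops after finitely many steps.

The ground field is $\bC$.

\section{Basic definitions}
\label{sec:definitions}

A \defn{variety} is an integral separated scheme of finite type. A
\defn{pair} $(X,\Delta)$ is a normal variety with an $\bR$-divisor, not
necessarily effective, such that $K_X+\Delta$ is $\bR$-Cartier. For a
resolution $f:Y\to X$ we write $K_Y+\Delta_Y=f^*(K_X+\Delta)$. The
coefficient of a prime divisor $E$ in $\Delta_Y$ is $1-A(E)$, where $A(E)$
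is the \defn{log discrepancy}. The pair is \defn{sub-lc} if $A(E)\ge0$ for
all divisors $E$ over $X$. If $X$ is smooth and $\Supp\Delta$ has simple
normal crossings (snc), this holds exactly when all coefficients of
$\Delta$ are at most $1$ \cite[2.31]{KM}.

An $\bR$-divisor is \defn{semiample} if it is $\bR$-linearly equivalent to
a nonnegative combination of base point free Cartier divisors. On an
affine variety every $\bR$-Cartier divisor is semiample. We use the same
letter for a Cartier divisor, its invertible sheaf, and their pullbacks.

\begin{definition}
  Let $(X,\Delta)$ be a pair and $t>0$. The sections of $\cI_t(X,\Delta)$
  over an open set $U$ are the $g\in\cO_X(U)$ with $\ord_Eg+tA(E)\ge0$ for
  all divisors $E$ over $U$. A section $s$ of an invertible sheaf $L$ is
  \defn{$t$-admissible} if it lies in $L\otimes\cI_t(X,\Delta)$.
  Equivalently, either $s=0$ or the pair $(X,\Delta-\frac1t\ddiv s)$ is
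  sub-lc.
\end{definition}

\begin{definition}\label{defn:place}
  An \defn{lc place} of $(X,\Delta)$ is a divisor $T$ over $X$ with
  $A(T)=0$. We realize $T$ on a log resolution $Y$ and set
  $\Delta_T=(\Delta_Y-T)|_T$. The pullback to $T$ of a section $s$ is
  denoted by $s|_T$. Two choices of $Y$ give pairs $(T,\Delta_T)$ with a
  common crepant resolution, so the $t$-admissibility of $s|_T$ does not
  depend on $Y$.

  The image of $T$ in $X$ is an \defn{lc center} if the pair is sub-lc
  near its generic point. If $\Delta=S+B$ and $T$ is the strict transform
  of the prime divisor $S$, then the \defn{different} $B_{S^\nu}$ on the
  normalization of $S$ is the pushforward of $\Delta_T$. The morphism
  $(T,\Delta_T)\to(S^\nu,B_{S^\nu})$ is crepant.
\end{definition}

\begin{definition}
  An \defn{$m$-form} on a variety $X$ is a rational section $\sigma$ of
  the $m$-th power of the canonical sheaf. It has an order $\ord_E\sigma$
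  along every divisor $E$ over $X$. It is \defn{logarithmic} on $X$ if
  $\ord_E\sigma\ge-m$ for all such $E$. This condition is unchanged by
  proper birational morphisms.

  Suppose that $\ord_T\sigma\ge-m$ for a prime divisor $T=(x_1=0)$, and
  write
  $\sigma=\varphi\cdot(x_1^{-1}dx_1\wedge\dots\wedge dx_n)^{\otimes m}$.
  The \defn{residue} of $\sigma$ is the $m$-form
  $\Res_T\sigma=\varphi|_T\cdot(dx_2\wedge\dots\wedge dx_n)^{\otimes m}$
  on $T$.
\end{definition}

\begin{definition}
  For a variety $U$, choose a resolution $V\to U$ and a smooth projective
  compactification $Y$ of $V$ with snc boundary $\Sigma$. The
  \defn{logarithmic plurigenera} are
  $\oP_m(U)=h^0\big(Y,m(K_Y+\Sigma)\big)$, and their order of growth is the
  \defn{logarithmic Kodaira dimension} $\okappa(U)$. They do not depend on
  the choices, and $\oP_m(U)\le\oP_m(U')$ for every dominant generically
  finite morphism $U'\to U$ \cite[Ch.~11]{Iitaka}. For a scheme of finite
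  type, $\oP_m$ is the sum over the reduced irreducible components.
\end{definition}

We quote two theorems. The second is needed only in
Section~\ref{sec:affine}, and there only to allow singular total spaces.

\begin{theorem}[Injectivity]\label{thm:injectivity}
  Let $Y$ be a smooth projective variety and $\Theta$ an $\bR$-divisor
  with snc support and coefficients in $[0,1]$. Let $M$ be a Cartier
  divisor with $M\sim_{\bR}K_Y+\Theta$, and $D$ an effective Cartier
  divisor with $\Supp D\subset\Supp\Theta$. Then the maps
  $H^q(Y,M)\to H^q(Y,M+D)$ are injective.
\end{theorem}
\begin{proof}
  This is Ambro's extension \cite[Thm.~2.3]{Ambro} of a theorem of Esnault
  and Viehweg \cite{EV}. The present formulation, with another proof, is
  \cite[Thm.~1.4]{Fujino_Inj}.
\end{proof}

\begin{theorem}[Local extension of pluricanonical forms]\label{thm:KN}
  Let $\pi:V\to U$ be a projective birational morphism from a smooth
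  variety to a normal affine variety, and $T\subset V$ a smooth prime
  divisor which is not exceptional. Then the restriction
  $H^0\big(V,m(K_V+T)\big)\to H^0(T,mK_T)$ is surjective for every $m\ge1$.
\end{theorem}
\begin{proof}
  For $m=1$ use Grauert--Riemenschneider vanishing. In general this is the
  birational case of the extension theorem of Kawamata and Nakayama, see
  \cite[Thm.~A]{Kawamata} and \cite[Ch.~VI]{Nakayama}. That theorem
  requires a multiple of $K_V+T$ to be linearly equivalent to the sum of a
  $\pi$-ample divisor $H$ and an effective divisor not containing $T$. This
  holds because $\pi_*\cO_V(K_V+T-H)$ is globally generated and $\pi$ is an
  isomorphism at the generic point of $T$.
\end{proof}

\section{Non-lc ideals and log resolutions}
\label{sec:resolutions}

The three lemmas below translate the definitions into conditions on a
single smooth model.

\begin{lemma}\label{lem:finite}
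  Let $f:Y\to X$ be a log resolution of a pair $(X,\Delta)$, and write
  $\Delta_Y=\sum d_jE_j$. Then
  \begin{displaymath}
    \cI_t(X,\Delta)=
    f_*\cO_Y\Big(-\sum_{d_j>1}\lceil t(d_j-1)\rceil E_j\Big).
  \end{displaymath}
  If $\Delta$ is effective, then $\cI_1(X,\Delta)=\cJ'(X,\Delta)$.
\end{lemma}
\begin{proof}
  The inclusion $\subset$ is part of the definition. If $g\ne0$ lies in
  the right hand side, then $\Delta_Y-\frac1t\ddiv g\le\sum E_j$. The pair
  $(Y,\sum E_j)$ is log canonical, so $g$ is $t$-admissible.

  By \cite[Def.~7.1]{FST}, one has
  $\cJ'(X,\Delta)=f_*\cO_Y(\lceil-\Delta_Y+\epsilon F\rceil)$, where
  $F=\sum_{d_j\ge1}E_j$ and $0<\epsilon\ll1$. The coefficient of $E_j$ in
  this round-up is $-\lceil d_j-1\rceil$ if $d_j>1$, zero if
  $0\le d_j\le1$, and positive if $d_j<0$. Divisors of the last kind are
  exceptional, so allowing poles along them does not change the direct
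  image.
\end{proof}

\begin{lemma}\label{lem:adjunction}
  Let $T$ be an lc place of $(X,\Delta)$ and $s$ a section of an
  invertible sheaf with $s|_T\ne0$. Let $f:Y\to X$ be a log resolution of
  $\Delta$ and $\ddiv s$ on which $T$ appears, and put
  $\Gamma=\Delta_Y-\frac1tf^*\ddiv s$. Then $s|_T$ is $t$-admissible if and
  only if $T$ meets no component of $\Gamma$ with coefficient $>1$. In
  particular, if $s$ is $t$-admissible then so is $s|_T$.
\end{lemma}
\begin{proof}
  We have $\Delta_T-\frac1t\ddiv(s|_T)=(\Gamma-T)|_T$. This divisor has snc
  support, and its coefficients are those of the components of $\Gamma-T$
  which meet $T$.
\end{proof}

\begin{lemma}\label{lem:forms}
  Let $Y$ be smooth and $\Delta$ a $\bQ$-divisor with $m\Delta$ integral.
  A section of $m(K_Y+\Delta)$ is $m$-admissible for $(Y,\Delta)$ if and
  only if it is logarithmic as an $m$-form. In particular, for a reduced
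  snc divisor $\Sigma$, the sections of $m(K_Y+\Sigma)$ are the logarithmic
  $m$-forms which are regular outside $\Sigma$.
\end{lemma}
\begin{proof}
  Let $s$ be the section and $\sigma$ the corresponding form. For every
  divisor $E$ over $Y$ one has $\ord_Es=\ord_E\sigma+m(1-A(E))$, that is,
  $\ord_Es+mA(E)=\ord_E\sigma+m$.
\end{proof}

\section{Extension theorems}
\label{sec:extension}

We first construct a rational function which equals $1$ on given lc places
and vanishes on the divisors of negative log discrepancy, with a bound on
its poles. For a real number $\gamma$ put
\begin{displaymath}
  n(\gamma)=
  \begin{cases}
    \lceil\gamma\rceil-1 & \text{if }\gamma\ge1,\\
    \lfloor\gamma\rfloor & \text{if }\gamma<1.
  \end{cases}
\end{displaymath}
Thus $n(\gamma)=0$ for $0\le\gamma\le1$, and $n(\gamma)>0$ exactly when
$\gamma>1$.

\begin{lemma}\label{lem:separation}
  Let $Y$ be a smooth variety, projective over an affine variety. Let
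  $\Gamma=\sum\gamma_jE_j$ be an $\bR$-divisor with snc support such that
  $-(K_Y+\Gamma)$ is semiample. Let $T\ne0$ be a reduced sum of components
  with $\gamma_j=1$, disjoint from all components with $\gamma_j>1$. Then
  there is a rational function $h$ on $Y$ such that
  \begin{displaymath}
    \ddiv h\ge N:=\sum n(\gamma_j)E_j
  \end{displaymath}
  and $h$ restricts to $1$ on every component of $T$.
\end{lemma}
\begin{proof}
  \emph{Step 1: we may assume that $K_Y+\Gamma\sim_{\bR}0$.} Write
  $-(K_Y+\Gamma)\sim_{\bR}\sum r_kG_k$, where $0<r_k<1$ and the $G_k$ are
  general members of base point free linear systems. By Bertini's theorem,
  adding $\sum r_kG_k$ to $\Gamma$ preserves the hypotheses. It changes
  neither $N$ nor $Y$.

  \emph{Step 2: we may also assume that $Y$ is projective.} Choose a
  rational top form $\omega$, rational functions $\varphi_k$ and real
  numbers $c_k$ with $\ddiv\omega+\Gamma=\sum c_k\ddiv\varphi_k$. There is
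  a projective morphism $Y\to\bA^d$ for some $d$. Extend it to a morphism
  $\oY\to\bP^d$ from a smooth projective compactification, chosen so that
  the boundary and the closure of $\Supp\Gamma$ together form an snc
  divisor. Let $H$ be the pullback of the hyperplane at infinity. It is
  base point free, and $\Supp H=\oY\setminus Y$ because $Y$ is proper over
  $\bA^d$. On $\oY$ put
  \begin{displaymath}
    \overline\Gamma=\sum c_k\ddiv\varphi_k-\ddiv\omega-\ell H,
  \end{displaymath}
  with $\ell>0$ so large that all components of $H$ have coefficient $<1$.
  Then $\overline\Gamma|_Y=\Gamma$, and
  $-(K_{\oY}+\overline\Gamma)\sim_{\bR}\ell H$ is semiample.

  Two components of $\Gamma$ which are disjoint in $Y$ have disjoint
  closures. Indeed, a component of the intersection of two branches of an
  snc divisor cannot lie in a third branch. So the hypotheses hold on
  $\oY$, and a solution there restricts to a solution on $Y$. Now apply
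  Step~1 to $\oY$.

  \emph{Step 3.} Let $Y$ be projective and $K_Y+\Gamma\sim_{\bR}0$. Put
  $\Theta=\Gamma-N-T$. Its coefficients lie in $[0,1]$, they are positive
  whenever $\gamma_j>1$, and
  \begin{displaymath}
    -N-T\sim_{\bR}K_Y+\Theta .
  \end{displaymath}
  Write $N=N^+-N^-$ with $N^+,N^-$ effective and without common
  components. The components of $N^+$ are the $E_j$ with $\gamma_j>1$.
  Hence $\Supp N^+\subset\Supp\Theta$, and $N^+$ is disjoint from $T$.
  Adding $N^+$ gives a commutative diagram with exact rows
  \begin{displaymath}
    \begin{CD}
      H^0(Y,-N) @>>> H^0\big(T,\cO_T(-N)\big) @>{\delta}>> H^1(Y,-N-T)\\
      @VVV @| @VV{\iota}V\\
      H^0(Y,N^-) @>>> H^0\big(T,\cO_T(N^-)\big) @>>> H^1(Y,N^--T).
    \end{CD}
  \end{displaymath}
  The map $\iota$ is injective by Theorem~\ref{thm:injectivity}. Let $e$ be
  the restriction to $T$ of the constant function $1\in H^0(Y,N^-)$. The
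  lower row gives $\iota\delta(e)=0$. So $\delta(e)=0$, and $e$ is the
  restriction of some $h\in H^0(Y,-N)$. Then $h-1\in H^0(Y,N^--T)$. Since
  $N^-$ and $T$ have no common components, $h-1$ vanishes along every
  component of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The implication $(2)\Rightarrow(1)$ is Lemma~\ref{lem:adjunction} applied
  to $s'$. Assume (1). If all $s|_{T_i}$ are zero we take $s'=0$, so
  suppose that they are not.

  Fix a log resolution $Y_0$ of $(X,\Delta)$, and let $F_1,\dots,F_p$ be
  the prime divisors on it with $A(F_j)<0$. Define the nonnegative integer
  \begin{displaymath}
    \mu(s)=\sum_{j=1}^p
    \max\big\{0,\ \lceil-tA(F_j)\rceil-\ord_{F_j}s\big\}.
  \end{displaymath}
  By Lemma~\ref{lem:finite}, $s$ is $t$-admissible if $\mu(s)=0$. Assuming
  $\mu(s)>0$, we will find $s_1\in H^0(X,L)$ with the same restrictions to
  the $T_i$ and with $\mu(s_1)<\mu(s)$. Such an $s_1$ again satisfies (1),
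  so the theorem follows by induction.

  Let $f:Y\to X$ be a log resolution of $\Delta$ and $\ddiv s$ which
  dominates $Y_0$ and on which all the $T_i$ appear. By Chow's lemma we can
  take $Y$ projective over the affine base. Put
  $\Gamma=\Delta_Y-\frac1tf^*\ddiv s$. The divisor
  \begin{displaymath}
    -(K_Y+\Gamma)\sim_{\bR}\tfrac1tf^*\big(L-t(K_X+\Delta)\big)
  \end{displaymath}
  is semiample. The coefficient of a prime divisor $E\subset Y$ in $\Gamma$
  is $1-u(E)$, where
  \begin{displaymath}
    u(E)=A(E)+\tfrac1t\ord_Es .
  \end{displaymath}
  Let $T$ be the sum of those $T_i$ for which $s|_{T_i}\ne0$. They have
  coefficient $1$ in $\Gamma$. By (1) and Lemma~\ref{lem:adjunction}, they
  meet no component with coefficient $>1$. Lemma~\ref{lem:separation} gives
  a rational function $h$, equal to $1$ on $T$, such that for every prime
  divisor $E\subset Y$:
  \begin{enumerate}
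  \item[(a)] if $u(E)<0$ then $\ord_Eh\ge1$;
  \item[(b)] if $u(E)=0$ then $\ord_Eh\ge0$;
  \item[(c)] if $u(E)>0$ then $\ord_Eh\ge\lfloor1-u(E)\rfloor>-u(E)$.
  \end{enumerate}
  Let $s_1=hs$, a rational section of $L$, and
  $u_1(E)=A(E)+\frac1t\ord_Es_1$. Since $t\ge1$, (c) gives
  \begin{equation}\label{eq:positive}
    u(E)>0\quad\Longrightarrow\quad
    u_1(E)>\big(1-\tfrac1t\big)u(E)\ge0.
  \end{equation}

  \emph{The section $s_1$ is regular.} As $X$ is normal, it suffices to
  check this along a prime divisor $E\subset Y$ which is not exceptional.
  Cases (a) and (b) are clear. In case (c), let $k=\ord_Es\ge0$. We have
  $A(E)\le1$ because $\Delta$ is effective. Hence $1-u(E)\ge-k/t\ge-k$, and
  so $\ord_Eh\ge-k$.

  \emph{The restrictions are unchanged.} If $T_i\subset T$ then $h=1$ on
  $T_i$. Otherwise $s|_{T_i}=0$, that is, $u(T_i)>0$. Then $u_1(T_i)>0$ by
  \eqref{eq:positive}, so $s_1|_{T_i}=0$ as well.

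  \emph{The number $\mu$ drops.} The $j$-th term of $\mu(s)$ is zero exactly
  when $u(F_j)\ge0$. In that case $u_1(F_j)\ge0$ by (b) and
  \eqref{eq:positive}, so the term remains zero. Every positive term
  decreases by at least one, by (a).
\end{proof}

\begin{remark}
  The resolution $Y$ changes at each step, but $\mu$ is measured on the
  fixed model $Y_0$. This is why the process stops. For $t=1$ a single step
  suffices, since then $\ord_Eh\ge-u(E)$ for all $E\subset Y$.
\end{remark}

\section{Restriction to log canonical centers}
\label{sec:restriction}

In this section $(X,\Delta)$ is a pair with $\Delta$ effective. Except in
Example~\ref{ex:sharp}, we assume $t\ge1$.

\begin{theorem}\label{thm:place}
  Let $T$ be an lc place of $(X,\Delta)$ and $W\subset X$ its image, with
  the reduced structure. A local section of $\cO_W$ lies in
  $\cI_t(X,\Delta)\cdot\cO_W$ if and only if its pullback to
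  $(T,\Delta_T)$ is $t$-admissible.
\end{theorem}
\begin{proof}
  We may assume that $X$ is affine. Then every regular function on $W$
  lifts to $X$, and $-t(K_X+\Delta)$ is semiample. Apply
  Theorem~\ref{thm:main} with $L=0$ to any lift.
\end{proof}

\begin{corollary}\label{cor:divisor}
  Let $\Delta=S+B$, where $S$ is a prime divisor not contained in
  $\Supp B$, and let $\nu:S^\nu\to S$ be the normalization. Then
  \begin{displaymath}
    \cI_t(X,S+B)\cdot\cO_S=\cO_S\cap\nu_*\cI_t(S^\nu,B_{S^\nu}).
  \end{displaymath}
\end{corollary}
\begin{proof}
  Take for $T$ the strict transform of $S$, and use that
  $(T,\Delta_T)\to(S^\nu,B_{S^\nu})$ is proper, birational and crepant.
\end{proof}

By Lemma~\ref{lem:finite}, the case of $t=1$ and normal $S$ is
Theorem~\ref{thm:restriction}.

Now let $W$ be an lc center of any codimension and $\nu:Z\to W$ its
normalization. The different is replaced by a b-divisor $\bB$ on $Z$, whose
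definition we take from \cite[Def.~1.3]{FH}. Let $P$ be a prime divisor on
a resolution $Z'$ of $Z$. Let $T$ be an lc place with image $W$, realized
so that $q:T\to Z'$ is a morphism. Put
\begin{displaymath}
  \alpha_{P,T}=\sup\{\lambda\in\bR\mid (T,\Delta_T+\lambda q^*P)
  \text{ is sub-lc over the generic point of }P\},
\end{displaymath}
and $\alpha_P=\inf_T\alpha_{P,T}$. The coefficient of $P$ in $\bB$ is
$1-\alpha_P$. Accordingly, let $\cI_t(Z,\bB)\subset\cO_Z$ be the ideal
defined by the conditions $\ord_Pg+t\alpha_P\ge0$.

\begin{theorem}\label{thm:centers}
  For every lc center $W$ of $(X,\Delta)$ one has
  \begin{displaymath}
    \cI_t(X,\Delta)\cdot\cO_W=\cO_W\cap\nu_*\cI_t(Z,\bB).
  \end{displaymath}
\end{theorem}
\begin{proof}
  The question is local. Let $g\ne0$ be a regular function on $W$. Fix an
  lc place $T$ with image $W$, and put $\Gamma_T=\Delta_T-\frac1t\ddiv g$.
  Over the generic point of $P$ we have $\ddiv g=(\ord_Pg)\,q^*P$. So
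  $(T,\Gamma_T)$ is sub-lc there if and only if
  $\ord_Pg+t\alpha_{P,T}\ge0$.

  Let $E$ be a divisor over $T$. If $E$ dominates $W$, its log discrepancy
  for $(T,\Gamma_T)$ is nonnegative, because $(X,\Delta)$ is log canonical
  at the generic point of $W$. Otherwise $\ord_E$ restricts to a nontrivial
  discrete valuation of $\bC(Z)$. The extension of residue fields has
  transcendence degree at most $\dim T-\dim Z$, so the residue field of the
  restriction has transcendence degree $\dim Z-1$. By \cite[2.45]{KM} the
  restriction is divisorial, that is, $E$ lies over the generic point of
  some $P$.

  Hence $g$ is $t$-admissible on $T$ if and only if
  $\ord_Pg+t\alpha_{P,T}\ge0$ for all $P$. By Theorem~\ref{thm:place}, for
  each $T$ this is equivalent to $g\in\cI_t(X,\Delta)\cdot\cO_W$. Now take
  the infimum over $T$.
\end{proof}

\begin{remark}
  Applied to $g=1$, the theorem says that $(X,\Delta)$ is log canonical
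  near $W$ if and only if all coefficients of $\bB$ are at most $1$. This
  is the known inversion of adjunction \cite{Kawakita,Hacon,FH}. The proofs
  in \cite{Hacon,FH} for centers of higher codimension rely on the Minimal
  Model Program.
\end{remark}

\begin{example}\label{ex:sharp}
  For every $0<t<1$, Corollary~\ref{cor:divisor} fails, and therefore so
  does Theorem~\ref{thm:main}. Choose an integer $n\ge1/(1-t)$. On
  $X=\bA^2$ let $S=(y=0)$, $C=(y=x^n)$ and $B=(1+\frac1n)C$. Since
  $A(C)<0$, we have $\cI_t(X,S+B)\subset(y-x^n)$, and so
  $\cI_t(X,S+B)\cdot\cO_S\subset(x^n)$. But $B_S$ is $n+1$ times the
  origin, so $\cI_t(S,B_S)=(x^{\lceil tn\rceil})$ contains $x^{n-1}$.
\end{example}

\section{Logarithmic forms}
\label{sec:forms}

\begin{theorem}\label{thm:poles}
  Let $Y$ be a smooth variety, proper over an affine variety. Let $\Delta$
  be an effective $\bQ$-divisor with snc support, $m\ge1$ an integer with
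  $m\Delta$ integral, and $T_1,\dots,T_r$ components of $\Delta$ with
  coefficient $1$. For a section $\sigma$ of $m(K_Y+\Delta)$ the following
  are equivalent:
  \begin{enumerate}
  \item $\Res_{T_i}\sigma$ is logarithmic on $T_i$ for all $i$;
  \item some logarithmic section of $m(K_Y+\Delta)$ has the same residues
    along the $T_i$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The residue identifies $m(K_Y+\Delta)|_{T_i}$ with
  $m(K_{T_i}+\Delta_{T_i})$. By Lemma~\ref{lem:forms}, applied on $Y$ and on
  each $T_i$, the statement is Theorem~\ref{thm:main} for $t=m$ and
  $L=m(K_Y+\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
  For $k\gg0$ the form $\sigma$ is a global section of
  $m(K_Y+k\Sigma+T)$. Apply Theorem~\ref{thm:poles} with
  $\Delta=k\Sigma+T$. A logarithmic section of this sheaf is a section of
  $m(K_Y+\Sigma+T)$.
\end{proof}

\begin{definition}\label{defn:vlc}
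  Let $X$ be a normal variety and $\Delta$ an effective $\bQ$-divisor, with
  no assumption on $K_X+\Delta$. For $m\ge1$ with $m\Delta$ integral, regard
  $\cF_m=\cO_X(m(K_X+\Delta))$ as a sheaf of $m$-forms. Let
  $\cL_m\subset\cF_m$ be the subsheaf of logarithmic forms, and
  $\cQ_m(X,\Delta)=\cF_m/\cL_m$. We call $(X,\Delta)$ \defn{valuatively log
  canonical} if $\cQ_m(X,\Delta)=0$ for all such $m$.
\end{definition}

This restates the definition in \cite[\S2]{ST}, which is phrased in terms
of the pullback of Weil divisors from \cite{dFH}. Let $f:Y\to X$ be a log
resolution, and $\Sigma$ the union of the exceptional locus and the strict
transform of $\Supp\Delta$. By Lemma~\ref{lem:forms},
\begin{equation}\label{eq:Lm}
  \cL_m=\cF_m\cap f_*\cO_Y\big(m(K_Y+\Sigma)\big),
\end{equation}
so $\cQ_m(X,\Delta)$ is coherent.

Let $X$, $S$, $B$ be as in the first sentence of Theorem~\ref{thm:vlc}.
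Since $S$ is Cartier, $X$ is smooth along the smooth locus of $S$. The
divisor $B|_S$ is defined there, and is extended to $S$ by closure. We prove
a statement for each $m$ separately, with no condition on the singularities
of $(S,B|_S)$.

\begin{theorem}\label{thm:Qm}
  For every $m\ge1$ with $mB$ integral, the residue induces an injection
  \begin{displaymath}
    \cQ_m(X,S+B)\otimes\cO_S\hookrightarrow\cQ_m(S,B|_S).
  \end{displaymath}
\end{theorem}
\begin{proof}
  Let $\cF_m,\cL_m$ be the sheaves attached to $(X,S+B)$. The residue gives
  a homomorphism $\cF_m\to\cO_S(m(K_S+B|_S))$, first over the smooth locus
  of $S$ and then everywhere, as the target is reflexive. Its kernel
  consists of the forms with a pole of order $<m$ along $S$. Since $S$ is
  Cartier, the kernel is $\cO_X(-S)\cdot\cF_m$.

  We may assume that $X$ is affine. Let $f:Y\to X$ be a log resolution with
  reduced exceptional divisor $E$, and $T$ the strict transform of $S$. Any
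  $\sigma\in H^0(X,\cF_m)$ is a section of $m(K_Y+\Delta')$, where
  $\Delta'=f_*^{-1}(S+B)+kE$ and $k\gg0$. Conversely, every section of
  $m(K_Y+\Delta')$ is a section of $\cF_m$. By Theorem~\ref{thm:poles}
  applied to $T$, the residue of $\sigma$ is logarithmic if and only if it
  is the residue of a section of $\cL_m$, that is, if and only if $\sigma$
  lies in $\cL_m+\cO_X(-S)\cdot\cF_m$. So the map in the statement is well
  defined and injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vlc}]
  By Theorem~\ref{thm:Qm} and Nakayama's lemma, for every $m$ the stalks of
  $\cQ_m(X,S+B)$ at the points of $S$ are zero. It remains to find one
  neighborhood which works for all $m$. By \eqref{eq:Lm}, we need only check
  the inequalities $\ord_E\sigma\ge-m$ for the finitely many components $E$
  of $\Sigma$. Whether all local sections of $\cF_m$ satisfy the inequality
  for a given $E$ can be tested on the stalk at any one point of $f(E)$. So
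  it suffices to remove from $X$ those $f(E)$ which do not meet $S$.
\end{proof}

\section{Families of affine varieties}
\label{sec:affine}

\begin{theorem}\label{thm:surjective}
  Let $Y$ be a smooth variety, proper over an affine variety, and
  $\Sigma+T$ a reduced snc divisor such that the components of $T$ are
  disjoint. Assume that $V=Y\setminus\Sigma$ is affine or, more generally,
  that it has a projective birational morphism to a normal affine variety
  which contracts no component of $T\cap V$. Then the restriction
  \begin{displaymath}
    H^0\big(Y,m(K_Y+\Sigma+T)\big)\to H^0\big(T,m(K_T+\Sigma|_T)\big)
  \end{displaymath}
  is surjective for every $m\ge1$.
\end{theorem}
\begin{proof}
  It is enough to lift a section $\tau$ which is zero outside one component
  $T_i$. It is logarithmic on $T_i$ by Lemma~\ref{lem:forms}. Over $V$, it
  is the residue of a section $\sigma$ of $m(K_V+T_i)$. This is clear if $V$
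  is affine, and in general it is Theorem~\ref{thm:KN}. The residues of
  $\sigma$ along the other components of $T$ are zero. Now apply
  Theorem~\ref{thm:forms}.
\end{proof}

\begin{theorem}\label{thm:curve}
  Let $U\to C$ be a dominant morphism from an affine variety to a smooth
  curve, and $b\in C$. Then there is a finite subset of $C$ such that
  $\oP_m(U_b)\le\oP_m(U_c)$ for all $c$ outside it and all $m\ge1$.
\end{theorem}
\begin{proof}
  Replace $C$ by an affine neighborhood of $b$; then $U$ remains affine. Let
  $U^\nu$ be the normalization. Choose a projective resolution $V\to U^\nu$
  on which the strict transforms of the components of the fiber $U^\nu_b$
  are smooth and disjoint. Embed $V$ as an open subset of a smooth variety
  $Y$, projective over $C$, so that $\Sigma+T$ is an snc divisor. Here
  $\Sigma=Y\setminus V$, and $T=\sum T_i$ is the closure of the strict
  transforms. As in Step~2 of Lemma~\ref{lem:separation}, the $T_i$ are
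  disjoint.

  The $T_i$ lie over $b$, so they are projective. Every component of $U_b$
  is dominated by some $T_i\cap V$ of the same dimension. Therefore
  \begin{displaymath}
    \oP_m(U_b)\le\sum_i\oP_m(T_i\cap V)=h^0\big(T,m(K_T+\Sigma|_T)\big).
  \end{displaymath}
  The $\cO(C)$-module $M=H^0\big(Y,m(K_Y+\Sigma+T)\big)$ is finitely
  generated and torsion free, hence locally free. The restriction map from
  $M$ to $T$ kills $\mathfrak m_bM$, and it is surjective by
  Theorem~\ref{thm:surjective}. So $\oP_m(U_b)\le\rank M$.

  For $c\ne b$ outside a finite set, $Y_c$ is smooth, $\Sigma_c$ is an snc
  divisor on it, and $V_c$ is a disjoint union of resolutions of the
  components of $U_c$. For such $c$ the space $M/\mathfrak m_cM$ injects
  into $H^0\big(Y_c,m(K_{Y_c}+\Sigma_c)\big)$, which has dimension
  $\oP_m(U_c)$. Thus $\rank M\le\oP_m(U_c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
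  Fix $m$ and write $p(b)=\oP_m(U_b)$. We may assume that $B$ is affine. Let
  $B'\subset B$ be a closed subvariety. By flatness, all components of
  $U\times_BB'$ dominate $B'$. Resolve them, and compactify the resolutions
  over $B'$ with snc boundary. Over a dense open subset of $B'$ this gives
  resolutions and snc compactifications of the components of the fibers.
  There $p(b)$ is the dimension of the space of sections of an invertible
  sheaf on the fiber of a smooth projective morphism. So $p$ takes a
  constant value $p(B')$ on a dense open subset $B''\subset B'$. By
  Noetherian induction, $p$ is constructible.

  It remains to show that $p(b)\le p(B')$ for all $b\in B'$, and we may
  assume $\dim B'>0$. Choose a smooth affine curve $C\to B'$ whose image
  meets $B''$ and contains $b$, and denote again by $b$ a point of $C$ above
  $b$. The reduced components $U_j$ of $U\times_BC$ are affine varieties,
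  and they dominate $C$ by flatness. Each component of $U_b$ is a component
  of some $(U_j)_b$. For general $c\in C$, the components of $U_c$ are
  exactly those of the $(U_j)_c$, each occurring once. So
  Theorem~\ref{thm:curve} gives
  \begin{displaymath}
    p(b)\le\sum_j\oP_m\big((U_j)_b\big)\le\sum_j\oP_m\big((U_j)_c\big)
    =p(B').\qedhere
  \end{displaymath}
\end{proof}

\begin{corollary}
  Let $U\to C$ be a dominant morphism from an affine variety to a smooth
  curve, with irreducible general fiber, and let $b\in C$. Then for general
  $c$ every component $F$ of $U_b$ satisfies $\okappa(F)\le\okappa(U_c)$.
  If $\okappa(U_c)=0$, then at most one component has $\okappa(F)=0$.
\end{corollary}
\begin{proof}
  The first claim follows from Theorem~\ref{thm:curve}. Two components with
  $\okappa=0$ would give $\oP_m(U_c)\ge2$ for sufficiently divisible $m$.
\end{proof}

\begin{example}
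  The inequality can be strict even for smooth morphisms. The affine surface
  $\{(x,c)\in\bA^2\mid cx\ne1\}$ has fiber $\bA^1\setminus0$ over $c\ne0$,
  with $\oP_m=1$, and fiber $\bA^1$ over $c=0$, with $\oP_m=0$.

  Theorem~\ref{thm:affine} does not extend to quasi-affine morphisms. For a
  linear projection $\bA^2\setminus0\to\bA^1$ the general fiber has
  $\oP_m=0$, and the fiber over the origin has $\oP_m=1$.
\end{example}

\end{document}
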